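\documentclass[11pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\w}{\wedge}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Chern classes without positive representatives]{Segre forms of Finsler vector bundles and Chern classes without positive representatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Liu and Wan proved that the signed Segre forms of a Finsler metric with definite Kobayashi curvature are positive, so that the signed Segre classes of an ample vector bundle have positive representatives. In this paper we study how far these statements extend. For forms, we show that the polynomials which are positive for all such metrics are exactly the nonzero nonnegative combinations of products of signed Segre forms. For classes, we construct an ample bundle of rank two on a projective fourfold whose second Chern class contains no positive form, and not even a positive current. This disproves a conjecture of Xiao for ample bundles, in the least possible rank and dimension. More generally, the class $c_k$ has a positive representative for all ample bundles of rank at least $k$ on $n$-folds if and only if $k\in\{1,n-1,n\}$. As applications, Chern classes of ample bundles need not be pseudo-effective, and neither need algebraic classes which contain a strongly positive form.
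\end{abstract}
\maketitle

\setcounter{section}{-1}
\tableofcontents

\section{Introduction}

Let $M$ be a closed complex manifold of dimension $n$ and let $E\to M$ be a holomorphic vector bundle of rank $r$. A strongly pseudo-convex Finsler metric $G$ on $E$ amounts to a Hermitian metric on $\OO_{P(E)}(-1)$ whose curvature is negative along the fibres of $P(E)\to M$. The horizontal part $\Psi$ of this curvature is called the Kobayashi curvature. By a theorem of Kobayashi \cite{Ko}, $E$ is ample precisely when $E^*$ carries such a metric with $\Psi<0$.

H. Feng, K. Liu and X. Wan \cite{FLW} attached Segre forms $s_k(E,G)$ and Chern forms $\mathcal{C}_k(E,G)$ to $G$. They proved that $(-1)^ks_k(E,G)$ is positive when $\Psi>0$, and that $s_k(E,G)$ is positive when $\Psi<0$. They deduced that each signed Segre class of an ample bundle is represented by a positive form (\cite{FLW}, Theorem 2.8 and Corollary 2.9). Now the signed Segre classes are special Schur classes, and all Schur classes of an ample bundle are numerically positive by the theorems of Bloch--Gieseker \cite{BG} and Fulton--Lazarsfeld \cite{FL}. So one is led to the following question:

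\smallskip
\emph{Which other polynomials in the Chern forms of $G$, or in the Chern classes of an ample bundle, share the positivity of the Segre polynomials?}
\smallskip

For Hermitian metrics the question goes back to Griffiths \cite{Gr}. Under Griffiths positivity, affirmative results are known for $c_2$ (\cite{Gr}, \cite{Fa}), for the signed Segre forms (Guler \cite{Gu}), for push-forwards from flag bundles (Diverio--Fagioli \cite{DF}) and for $c_3$ (Wan \cite{Wan}). Finski \cite{Fi} treated all Schur forms under Nakano or dual Nakano positivity. In the other direction, Du \cite{Du} recently found Griffiths positive metrics on $\OO_{\PP^r}(1)^{\oplus r}$, $r\geq9$, whose top Chern form is negative somewhere. Moreover, an ample bundle need not admit a Griffiths positive metric (Du--Xie \cite{DX}, see also \cite{OAI}), nor a Finsler metric of positive Kobayashi curvature (Liu--Wan \cite{LW}).

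These counterexamples live in top degree or on surfaces, where the Schur classes do have positive representatives. Hence they leave open the weakest version of the problem, which was formulated by J. Xiao (\cite{Xiao}, Conjecture 1.4): \emph{every Schur class of an ample bundle has a smooth positive representative}. Xiao proved this in degree $n-1$. In particular it is true when $n\leq3$.

Section 1 fixes the notations and lists the results that we quote.

In Section 2 we answer the question completely at the level of Finsler forms. We prove that a nonzero homogeneous polynomial in the forms $\mathcal{C}_k(E,G)$ is positive for all $G$ with Kobayashi curvature of a given sign if and only if it is a nonnegative combination of products of signed Segre forms, and that it is then strongly positive (Theorem \ref{t.forms}). This contains Theorem 2.8 of \cite{FLW} and provides its converse.

Sections 3 and 4 deal with cohomology classes and contain our main result (Theorem \ref{t.main}). Its first case is the following:

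\smallskip
\emph{There exist a projective fourfold $M$, an ample vector bundle $E$ of rank two on $M$ and a closed strongly positive $(2,2)$-form $T$ such that}
\begin{align}\label{0.1}
\int_Mc_2(E)\w T<0.
\end{align}
Thus Xiao's conjecture fails for ample bundles, and no construction of Chern forms from Finsler metrics can make $c_2$ positive for all of them. We prove the same for every $c_k$ with $2\leq k\leq n-2$, and for every Schur class whose partition has a repeated part, in all ranks in which the class is not identically zero.

The example for $c_2$ comes from a blow-up of $C\times C\times\PP^1\times\PP^1$, where $C$ is an elliptic curve. The centre identifies the two projective lines in three different ways, over three disjoint curves. A positive current in the class $c_2$ would give a probability measure on each line, and we show that all three identifications must carry the first measure to the second. For suitable identifications no such measures exist.

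In Section 5 we give some applications. We determine the pairs $(n,k)$ for which $c_k$ of an ample bundle always has a positive representative. We show that $c_2$ of an ample bundle need not be pseudo-effective, which answers a question discussed by Fulger and Lehmann (\cite{FuL}, \S6.2). Finally, Babaee and Huh \cite{BH} disproved Demailly's Hodge conjecture for strongly positive currents \cite{De1} by means of a current that is not a weak limit of effective cycles. We obtain a smooth counterexample for which even the cohomology class is not a limit of effective classes. The cases that our method does not reach are stated in Remark \ref{r.open}.

\section{Notations and known results}

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\p\bar\p$, and $P(E)$ denotes the bundle of lines in $E$. All Finsler metrics are strongly pseudo-convex. Take local coordinates $z^\alpha$ on $M$ and affine coordinates $w^i$ on the fibres of $P(E)$, and put $\phi=\log G(z,(1,w))$. Strong pseudo-convexity means that $(\phi_{i\bar j})$ is positive definite, and the Kobayashi curvature is
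\begin{align}\label{1.1}
\Psi=\Psi_G=-\ii\big(\phi_{\alpha\bar\beta}-\phi_{\alpha\bar j}\phi^{\bar ji}\phi_{i\bar\beta}\big)dz^\alpha\w d\bar z^\beta .
\end{align}
One has $dd^c\phi=-\frac1{2\pi}\Psi+\omega_{FS}$, where $\omega_{FS}$ is a vertical form and $\omega_{FS}^{r-1}$ restricts to a smooth probability measure on each fibre (\cite{FLW}, Lemmas 1.3 and 2.1). The Segre forms are $s_k(E,G)=\int_{P(E)/M}(dd^c\phi)^{r-1+k}$. The Chern forms $\mathcal{C}_k(E,G)$ are the components of the inverse of $\sum_ks_k(E,G)$.

For $\ve=\pm1$, we say that $G$ \emph{has sign} $\ve$ if $\ve\Psi$ is positive definite on $TM$ at every point of $P(E)$. The signed Segre forms of such a metric are
\begin{align}\label{1.2}
\sigma_k(G):=(-\ve)^ks_k(E,G)=\binom{r-1+k}{k}\int_{P(E)/M}\Big(\frac{\ve\Psi}{2\pi}\Big)^k\w\omega_{FS}^{r-1}.
\end{align}
For a partition $\mu=(\mu_1\geq\cdots\geq\mu_l>0)$ we put $|\mu|=\sum\mu_i$, $\ell(\mu)=l$ and $\sigma_\mu(G)=\sigma_{\mu_1}(G)\w\cdots\w\sigma_{\mu_l}(G)$.

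Next we recall the notions of positivity (cf. \cite{De2}, Chapter III, \S1). A real $(p,p)$-form is \emph{positive} (resp. \emph{semi-positive}) if it restricts to a positive (resp. nonnegative) volume form on each complex $p$-plane. It is \emph{strongly semi-positive} if at each point it is a sum of products of $p$ semi-positive $(1,1)$-forms. It is \emph{strongly positive} if at each point it lies in the interior of this closed convex cone; for instance, every power of a positive $(1,1)$-form is strongly positive. Products and pull-backs of strongly semi-positive forms are strongly semi-positive. A current is \emph{positive} if it is nonnegative on strongly semi-positive forms. Semi-positive forms and effective cycles define positive currents.

We denote by $S_\lambda(E)$ the Schur polynomial of the partition $\lambda$ evaluated at the Chern roots of $E$. Thus $S_{(k)}(E)=(-1)^ks_k(E)$ and $S_{(1^k)}(E)=c_k(E)$, and $S_\lambda(E)=0$ if $\ell(\lambda)>r$.

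A vector bundle on a projective manifold is nef if and only if every line bundle quotient of its pull-back to a smooth projective curve has nonnegative degree. Pull-backs, quotients and direct sums of nef bundles are nef. The tensor product of a nef bundle with an ample line bundle is ample (\cite{La}, \S6.1 and \S6.2). We also need the following three results.

\begin{thm}[\cite{BG}, \cite{FL}; cf. \cite{La}, Chapter 8]\label{t.FL}
Let $E$ be an ample (resp. nef) bundle of rank $r\geq\ell(\lambda)$ on a projective manifold. Then $S_\lambda(E)$ has positive (resp. nonnegative) degree on every subvariety of dimension $|\lambda|$.
\end{thm}

\begin{thm}[\cite{Xiao}, Theorem A]\label{t.Xiao}
Let $E$ be an ample bundle on a projective manifold of dimension $n$. Then every nonzero Schur class of $E$ of degree $n-1$ is represented by a positive form.
\end{thm}

\begin{lemma}[\cite{BG}; \cite{La}, Theorem 4.1.10]\label{l.BG}
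Let $A$ be a line bundle on a projective manifold $M_0$ and let $q\geq1$. There exist a projective manifold $M$, a finite surjective map $f:M\to M_0$ and a line bundle $A'$ on $M$ such that $(A')^{\otimes q}\cong f^*A$.
\end{lemma}

\section{Positive polynomials in the Chern forms of Finsler metrics}

In this section we assume that $r\geq2$ and that $E$ admits a Finsler metric $G_0$ of sign $\ve$. Since the $\mathcal{C}_j$ and the $\sigma_j$ determine each other polynomially, a polynomial of weighted degree $k$ in the $\mathcal{C}_j$ has a unique formal expansion $\sum_{|\mu|=k}a_\mu\sigma_\mu$.

We first show that the Kobayashi curvature can be prescribed along a fibre. The logarithmic cut-off in the proof is standard; it is used for Hermitian metrics in \cite{Du}.

\begin{lemma}\label{l.prescribe}
Let $z_0\in M$, and let $A$ be a smooth map from $P(E_{z_0})$ to the positive $(1,1)$-forms on $T_{z_0}M$. Then there is a Finsler metric $G$ of sign $\ve$ on $E$ such that $G=G_0$ on $E_{z_0}$ and $\ve\Psi_G=A$ along $P(E_{z_0})$.
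\end{lemma}

\begin{proof}
Trivialize $E$ over a chart centred at $z_0$. Let $A_0$ be the restriction of $\ve\Psi_{G_0}$ to $P(E_{z_0})$, and write
$$A-A_0=\ii q_{\alpha\bar\beta}([v])\,dz^\alpha\w d\bar z^\beta,\qquad q=q_{\alpha\bar\beta}([v])\,z^\alpha\bar z^\beta .$$
Choose a smooth function $\rho:\mathbb{R}\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\eta>0$ set
$$\rho_\eta(z)=\rho\Big(\frac{\log|z|}{\log\eta}\Big),\qquad G=G_0\exp(-\ve\rho_\eta q).$$
Then $G=G_0$ for $|z|\geq\eta$, and $\rho_\eta=1$ near $z=0$. The derivatives of $\rho_\eta$ of order $j=1,2$ are $O(|z|^{-j}|\log\eta|^{-1})$, while $q=O(|z|^2)$. Hence the vertical and mixed blocks of the complex Hessian of $\phi$ change by $O(\eta)$, and the horizontal block changes by $-\ve\rho_\eta q_{\alpha\bar\beta}+O(|\log\eta|^{-1})$. So $G$ is strongly pseudo-convex for small $\eta$, and by (\ref{1.1}),
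$$\ve\Psi_G=(1-\rho_\eta)A_0+\rho_\eta A+o(1)\quad\text{uniformly on }|z|\leq\eta .$$
The right-hand side is positive for small $\eta$. At $z=0$ all the error terms vanish.
\end{proof}

\begin{thm}\label{t.forms}
Let $1\leq k\leq n$, and let $a_\mu$, $|\mu|=k$, be real numbers which are not all zero. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $a_\mu\geq0$ for all $\mu$;
\item[(ii)] $\sum a_\mu\sigma_\mu(G)$ is strongly positive for every $G$ of sign $\ve$ on $E$;
\item[(iii)] $\sum a_\mu\sigma_\mu(G)$ is semi-positive for every $G$ of sign $\ve$ on $E$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), and let $G$ have sign $\ve$. By compactness there is a positive $(1,1)$-form $\omega$ on $M$ with $\ve\Psi/2\pi\geq\omega$. By the binomial formula, $(\ve\Psi/2\pi)^j-\omega^j$ is strongly semi-positive. From (\ref{1.2}) the same is true of $\sigma_j(G)-\omega^j$, and hence of $\sigma_\mu(G)-\omega^k$. This gives (ii), and (ii) clearly implies (iii).

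Assume (iii). Fix $z_0\in M$ and a partition $\mu$ of $k$ with $l$ parts. Divide $\{1,\dots,k\}$ into sets $I_1,\dots,I_l$ with $|I_i|=\mu_i$, and put $\beta_i=\ii\sum_{\alpha\in I_i}dz^\alpha\w d\bar z^\alpha$. Since $r\geq2$, for $0<p<1/l$ there are disjoint Borel sets $U_1,\dots,U_l\subset P(E_{z_0})$ of measure $p$ with respect to $G_0$. The function $2\pi\sum_i\mathbf{1}_{U_i}\beta_i$ is a bounded almost everywhere limit of maps $A$ as in Lemma \ref{l.prescribe}. For the corresponding metrics, (\ref{1.2}) shows that $\sigma_j(G)$ at $z_0$ tends to $\binom{r-1+j}{j}p\sum_i\beta_i^j$. So (iii) implies that the form
\begin{align}\label{2.1}
\sum_{|\nu|=k}a_\nu\,p^{\ell(\nu)}\prod_{j=1}^{\ell(\nu)}\binom{r-1+\nu_j}{\nu_j}\sum_{f}\ \bigwedge_{j=1}^{\ell(\nu)}\beta_{f(j)}^{\nu_j}
\end{align}
is semi-positive, where $f$ runs over the maps $\{1,\dots,\ell(\nu)\}\to\{1,\dots,l\}$.

The wedge product in (\ref{2.1}) vanishes unless $\sum_{f(j)=i}\nu_j=\mu_i$ for every $i$. In that case it is a positive volume form in $z^1,\dots,z^k$, and either $\nu=\mu$ or $\ell(\nu)>l$. Dividing (\ref{2.1}) by $p^l$ and letting $p\to0$, we get $a_\mu\geq0$.
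\end{proof}

The Schur forms of $G$ are the determinants $\det(\sigma_{\lambda_i-i+j}(G))$, where $\sigma_0=1$ and $\sigma_j=0$ for $j<0$.

\begin{cor}\label{c.schur}
Let $|\lambda|\leq n$. The Schur form of $\lambda$ is semi-positive for all $G$ of sign $\ve$ if and only if it is a signed Segre form, that is, $\ell(\lambda)=1$.
\end{cor}

\begin{proof}
Suppose $\ell(\lambda)\geq2$. If we substitute $\sigma_j=1$ for all $j\geq0$, the first two rows of the determinant coincide. So the coefficients of this nonzero polynomial add up to zero, and one of them is negative. Now apply Theorem \ref{t.forms}.
\end{proof}

\section{A nef vector bundle of rank two}

Corollary \ref{c.schur} concerns particular representatives. In this section we construct the bundle for which all representatives will be excluded. Fix an integer $b\geq1$; the case needed for (\ref{0.1}) is $b=1$.

Let $C$ be an elliptic curve with flat area form $\omega_C$ of total area one, and let $B=C\times C$ with points $(x,y)$. Denote by $\omega_x,\omega_y,\omega_t$ the pull-backs of $\omega_C$ under $x$, $y$ and $x-y$. Then
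\begin{align}\label{3.1}
\omega_t\leq2(\omega_x+\omega_y),\qquad\omega_x\leq2(\omega_t+\omega_y),\qquad\omega_t\w\omega_x=\omega_x\w\omega_y .
\end{align}
Choose three distinct points $\tau_0,\tau_1,\tau_2\in C$ with $2\tau_j=0$. The curves $D_j=\{x-y=\tau_j\}$ are disjoint and have class $[\omega_t]$. Put $D=D_0+D_1+D_2$.

Let $L$ be a line bundle of degree $12$ on $C$, and set $L_1=x^*L$, $L_2=y^*L$. As $\deg L$ is even, $L$ is isomorphic to its translate by $\tau_j$, so we can fix isomorphisms $\iota_j:L_2|_{D_j}\to L_1|_{D_j}$. By (\ref{3.1}), the class
\begin{align}\label{3.2}
c_1(L_1(-D))+c_1(L_2(-D))=[12\omega_x+12\omega_y-6\omega_t]
\end{align}
is nef.

Let $g_0,g_1,g_2\in GL_{b+1}(\mathbb{C})$ be as follows: $g_0$ is the identity; $g_1$ is unipotent with a single Jordan block, so that it has a unique fixed point $e\in\PP^b$; and $g_2e\neq e$.

\begin{lemma}\label{l.measure}
No probability measure on $\PP^b$ is invariant under both $g_1$ and $g_2$.
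\end{lemma}

\begin{proof}
For every $u\in\PP^b$ one has $g_1^ku\to e$ as $k\to\infty$. By dominated convergence, the only $g_1$-invariant probability measure is the Dirac mass at $e$, and $g_2$ moves it.
\end{proof}

Let $F=H^0(\PP^b,\OO(1))$ be the space of linear forms on $\mathbb{C}^{b+1}$. Define the sheaf
$$V=\big\{(a_1,a_2)\in(F\otimes L_1)\oplus(F\otimes L_2)\ \big|\ a_1=\iota_j(a_2\circ g_j)\text{ along }D_j,\ j=0,1,2\big\}$$
on $B$. Near a point of $D_j$, take a local equation $t$ of $D_j$ and frames of $L_1,L_2$ which correspond under $\iota_j$. Then $V$ is freely generated by the sections
\begin{align}\label{3.3}
(a\circ g_j,\,a),\qquad(0,\,ta),
\end{align}
where $a$ runs over a basis of $F$. So $V$ is a vector bundle, and the two projections give exact sequences
\begin{align}\label{3.4}
0\to F\otimes L_{3-i}(-D)\to V\to F\otimes L_i\to0,\qquad i=1,2.
\end{align}

\begin{lemma}\label{l.V}
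The bundle $V$ is nef.
\end{lemma}

\begin{proof}
Let $\gamma$ be a map from a smooth projective curve to $B$, and let $\gamma^*V\to N$ be a line bundle quotient. If this quotient vanishes on one of the two subbundles in (\ref{3.4}), then $N$ is a quotient of some $\gamma^*(F\otimes L_i)$, and $\deg N\geq0$. Otherwise there are nonzero maps $\gamma^*(L_i(-D))\to N$ for both $i=1$ and $i=2$. Adding the two resulting inequalities of degrees and using (\ref{3.2}), we get $2\deg N\geq0$.
\end{proof}

Now consider $W=B\times\PP^b\times\PP^b$, with points $(x,y,u,v)$, and its three disjoint submanifolds
$$\Sigma_j=\{x-y=\tau_j,\ v=g_ju\},\qquad j=0,1,2.$$
Let $Z$ be the blow-up of $W$ along their union. It is a projective manifold of dimension $2b+2$. Let $R_j$ be the exceptional divisor over $\Sigma_j$, and put $R=R_0+R_1+R_2$. From now on, functions, forms and bundles are pulled back to $Z$ without change of notation.

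Let $\omega_u,\omega_v$ be the Fubini--Study forms of the two factors $\PP^b$, normalized to represent the hyperplane classes. Set
$$H_1=L_1\otimes u^*\OO(1),\qquad H_2=L_2\otimes v^*\OO(1),$$
and $\xi_1=c_1(H_1)=[\omega_u+12\omega_x]$, $\xi_2=c_1(H_2)=[\omega_v+12\omega_y]$. We define $Q$ to be the image, on $Z$, of the evaluation map
$$V\to H_1\oplus H_2,\qquad(a_1,a_2)\mapsto(a_1(u),a_2(v)).$$

\begin{lemma}\label{l.Q}
The sheaf $Q$ is a nef vector bundle of rank two on $Z$, and
\begin{align}\label{3.5}
c_2(Q)=\xi_1(\xi_2-[R])=\xi_2(\xi_1-[R]).
\end{align}
\end{lemma}

\begin{proof}
Over $B\setminus D$ one has $Q=H_1\oplus H_2$. Near a point of $Z$ over $D_j$, choose a basis $a^0,\dots,a^b$ of $F$ with $a^0(g_ju)\neq0$. By (\ref{3.3}), $Q$ is generated by $(a^0(g_ju),a^0(v))$, which projects to a generator of $H_1$, together with the sections
$$\big(0,\ t\,a^i(v)\big),\qquad\big(0,\ a^0(g_ju)a^i(v)-a^i(g_ju)a^0(v)\big),\qquad0\leq i\leq b.$$
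The second components of the latter generate the ideal of $\Sigma_j$ on $W$, hence the ideal of $R_j$ on $Z$. So there is an exact sequence
$$0\to H_2(-R)\to Q\to H_1\to0,$$
and by symmetry there is another one with $H_1$ and $H_2$ interchanged. Thus $Q$ is locally free and (\ref{3.5}) holds. It is nef because it is a quotient of $V$.
\end{proof}

Put $\cc=c_2(Q)^b$. This class pairs with closed $(2,2)$-forms on $Z$.

\begin{lemma}\label{l.numbers}
One has
\begin{gather}
\cc\cdot[\omega_x\w\omega_u]=\cc\cdot[\omega_y\w\omega_v]=0,\label{3.6}\\
\cc\cdot[\omega_x\w\omega_y]=\cc\cdot[\omega_x]\cdot[R_j]=1,\qquad j=0,1,2.\label{3.7}
\end{gather}
\end{lemma}

\begin{proof}
Let $Y$ be a fibre of the map $(x,u):Z\to C\times\PP^b$. Since $\xi_1^b[\omega_x]=[\omega_u^b\w\omega_x]=[Y]$, (\ref{3.5}) gives
$$\cc\cdot[\omega_x]=(\xi_2-[R])^b\cdot[Y].$$
The form $\omega_u$ vanishes on $Y$. This proves the first equality in (\ref{3.6}), and the second follows by symmetry.

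Each $\Sigma_j$ is mapped isomorphically onto $C\times\PP^b$ by $(x,u)$. Hence $Y$ is the blow-up of $C\times\PP^b$ at three points, with exceptional divisors $R_j\cap Y\cong\PP^b$. The class $\xi_2-[R]$ restricts to the hyperplane class on each of these divisors, and also on a general fibre of $y:Y\to C$. This gives (\ref{3.7}).
\end{proof}

\section{Schur classes without positive representatives}

In this section we prove the main theorem. The essential step is to show that $\cc$ contains no positive current. In the next three lemmas we suppose that $\Omega$ is a positive current of bidimension $(2,2)$ on $Z$ such that
\begin{align}\label{4.1}
\langle\Omega,\theta\rangle=\cc\cdot[\theta]\quad\text{for every closed $(2,2)$-form }\theta .
\end{align}
The product of $\Omega$ with two semi-positive $(1,1)$-forms is a nonnegative measure. So by Lemma \ref{l.numbers},
\begin{align}\label{4.2}
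\Omega\w\omega_x\w\omega_u=\Omega\w\omega_y\w\omega_v=0,
\end{align}
and $m=\Omega\w\omega_x\w\omega_y$ is a probability measure on $Z$. Let $m_1=u_*m$ and $m_2=v_*m$ be its images on $\PP^b$.

Fix $j\in\{0,1,2\}$ and a flat coordinate $t$ on $C$ centred at $\tau_j$. Functions and forms on $C$ will be pulled back by $x-y$. Choose a smooth function $\chi\geq0$ on $\mathbb{C}$, supported in the unit disc and with $\chi(0)>0$. We normalize it so that $\chi_\eta=\eta^{-2}\chi(t/\eta)$ satisfies $\int_C\chi_\eta\omega_C=1$ for small $\eta>0$. There is then a smooth real function $\varphi_\eta$ on $C$ with
\begin{align}\label{4.3}
dd^c\varphi_\eta=(\chi_\eta-1)\omega_C .
\end{align}

\begin{lemma}\label{l.marginal}
The images of the measure $\chi_\eta m$ under $u$ and $v$ are $m_1$ and $m_2$.
\end{lemma}

\begin{proof}
Let $f$ be a smooth real function on $\PP^b$. By (\ref{4.3}),
$$dd^c\big(\varphi_\eta f(u)\big)\w\omega_x=\big((\chi_\eta-1)f(u)\,\omega_y+\beta\big)\w\omega_x,$$
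where $\beta$ is a smooth real $(1,1)$-form which involves only the differentials of $y$ and $u$ and has no $dy\w d\bar y$ term. By the Cauchy--Schwarz inequality, for each $\epsilon>0$ there is a constant $K_\epsilon$ with $\pm\beta\leq\epsilon\,\omega_y+K_\epsilon\omega_u$. From (\ref{4.2}) we get $|\langle\Omega,\beta\w\omega_x\rangle|\leq\epsilon$, so this pairing is zero. Since $\Omega$ vanishes on exact forms, $\int(\chi_\eta-1)f(u)\,dm=0$. For $v$, interchange $(x,u)$ and $(y,v)$.
\end{proof}

\begin{lemma}\label{l.nomass}
The measure $\Omega\w\omega_x\w\omega_v$ has no mass on the preimage of $D_j$ in $Z$.
\end{lemma}

\begin{proof}
By (\ref{3.1}), (\ref{4.2}) and (\ref{4.3}),
$$\langle\Omega,\chi_\eta\,\omega_x\w\omega_v\rangle\leq2\langle\Omega,\chi_\eta\,\omega_t\w\omega_v\rangle=2\,\cc\cdot[\omega_t\w\omega_v].$$
The right-hand side is independent of $\eta$, whereas $\chi_\eta=\eta^{-2}\chi(0)\to\infty$ on $D_j$.
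\end{proof}

Now consider the smooth function
$$\delta(u,v)=\frac{|g_ju\w v|^2}{|g_ju|^2\,|v|^2}\in[0,1]$$
on $\PP^b\times\PP^b$, which vanishes exactly on the graph of $g_j$. The next lemma says that, close to $D_j$, the measure $m$ concentrates on this graph. The test forms in its proof resemble those in the mass concentration argument of Demailly and P\u aun \cite{DP}.

\begin{lemma}\label{l.concentrate}
One has $\displaystyle\lim_{\eta\to0}\int_Z\delta^2\chi_\eta\,dm=0$.
\end{lemma}

\begin{proof}
We denote by $K$ positive constants independent of $\eta$. Choose a smooth function $\varrho$ on $C$ which equals $|t|^2$ near $\tau_j$ and is positive elsewhere. By the Poincar\'e--Lelong formula, $dd^c\log\varrho=[\tau_j]+\vartheta$, where $\vartheta$ is smooth, vanishes near $\tau_j$ and has integral $-1$. So $\vartheta$ has class $-[\omega_t]$ on $Z$.

The function $t$ and the components of $g_ju\w v$ generate the ideal of $\Sigma_j$. Hence on $Z$, the function $\varrho+\eta^2\delta$ is locally the product of a smooth positive function and the squared modulus of an equation of $R_j$. Therefore
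$$dd^c\log(\varrho+\eta^2\delta)=[R_j]+\theta_\eta,$$
where $\theta_\eta$ is a smooth closed $(1,1)$-form of class $-[R_j]$. By (\ref{4.1}), (\ref{3.1}) and (\ref{3.7}),
\begin{align}\label{4.4}
\langle\Omega,(\theta_\eta-\vartheta)\w\omega_x\rangle=-1+1=0 .
\end{align}

We now estimate $\theta_\eta-\vartheta$ from below on the dense open set $\{\varrho\delta>0\}$. Put
$$\kappa=\frac{\varrho}{\varrho+\eta^2\delta},\qquad h=\log\varrho-\log\delta,\qquad\gamma_\eta=\frac{\eta^2}{\varrho+\eta^2},$$
and note that $0\leq1-\kappa\leq\gamma_\eta$. A direct computation gives
\begin{align}\label{4.5}
\theta_\eta-\vartheta=(1-\kappa)\,dd^c\log\delta-(1-\kappa)\vartheta+\frac{\kappa(1-\kappa)}{2\pi}\ii\p h\w\bar\p h .
\end{align}
The function $\log|g_ju\w v|^2$ is plurisubharmonic, so $dd^c\log\delta\geq-K(\omega_u+\omega_v)$. The function $\varrho$ has a positive lower bound on the support of $\vartheta$, so $(1-\kappa)\vartheta\leq K\eta^2\omega_t$.

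For the last term of (\ref{4.5}), recall that a smooth nonnegative function on a closed manifold satisfies $|d\delta|^2\leq K\delta$. Since $\delta\leq1$, we get
\begin{align*}
\ii\p h\w\bar\p h\geq\delta\,\ii\p h\w\bar\p h
&\geq\frac{\delta}{2\varrho^2}\ii\p\varrho\w\bar\p\varrho-\frac1\delta\ii\p\delta\w\bar\p\delta\\
&\geq\frac{\delta}{2\varrho^2}\ii\p\varrho\w\bar\p\varrho-K(\omega_u+\omega_v).
\end{align*}
On the set $\{|t|\leq\eta\}$, which contains the support of $\chi_\eta$,
$$\kappa(1-\kappa)\frac{\delta}{2\varrho^2}\ii\p\varrho\w\bar\p\varrho
=\frac{\eta^2\delta^2}{2(|t|^2+\eta^2\delta)^2}\ii dt\w d\bar t
\geq\frac{\delta^2}{8\eta^2}\ii dt\w d\bar t .$$
Outside this set the left-hand side is still semi-positive. As $\chi_\eta\leq K\eta^{-2}$, we conclude from (\ref{4.5}) that
\begin{align}\label{4.6}
\theta_\eta-\vartheta\geq K^{-1}\delta^2\chi_\eta\,\omega_t-K\gamma_\eta(\omega_u+\omega_v)-K\eta^2\omega_t .
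\end{align}
Both sides are smooth forms on $Z$, so (\ref{4.6}) holds on all of $Z$.

Multiply (\ref{4.6}) by $\omega_x$ and apply $\Omega$. By (\ref{4.4}), (\ref{4.2}) and (\ref{3.1}),
$$\int_Z\delta^2\chi_\eta\,dm\leq K^2\langle\Omega,\gamma_\eta\,\omega_x\w\omega_v\rangle+K^2\eta^2 .$$
As $\eta\to0$, the functions $\gamma_\eta$ decrease to the characteristic function of $D_j$. So the right-hand side tends to zero by Lemma \ref{l.nomass}.
\end{proof}

We combine these lemmas with a Hahn--Banach argument of the kind introduced by Sullivan \cite{Su} and Harvey--Lawson \cite{HL}.

\begin{thm}\label{t.nef}
There is a closed strongly positive $(2,2)$-form $T$ on $Z$ such that
$$\int_Zc_2(Q)^b\w T<0.$$
\end{thm}

\begin{proof}
Equip the space of smooth real $(2,2)$-forms on $Z$ with the sup norm. The strongly positive forms make up an open convex cone $\mathcal{U}$. The closed forms $\theta$ with $\cc\cdot[\theta]<0$ make up a convex cone $\mathcal{N}$, which is not empty by (\ref{3.7}).

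Suppose that $\mathcal{U}\cap\mathcal{N}=\emptyset$. Then there is a continuous linear functional $\Omega$ which is positive on $\mathcal{U}$ and nonpositive on $\mathcal{N}$. By the first property, $\Omega$ is a positive current. By the second, its restriction to closed forms is a nonnegative multiple of $\theta\mapsto\cc\cdot[\theta]$. This multiple is not zero, because $\mathcal{U}$ contains the square of a K\"ahler form. After rescaling, $\Omega$ satisfies (\ref{4.1}).

Fix $j$, a continuous function $f$ on $\PP^b$ and $\epsilon>0$. By compactness there is a constant $K_\epsilon$ such that $|f(v)-f(g_ju)|\leq\epsilon+K_\epsilon\delta^2$. By Lemma \ref{l.marginal},
$$\Big|\int f\,dm_2-\int f\circ g_j\,dm_1\Big|=\Big|\int_Z\big(f(v)-f(g_ju)\big)\chi_\eta\,dm\Big|\leq\epsilon+K_\epsilon\int_Z\delta^2\chi_\eta\,dm .$$
Let $\eta\to0$ and then $\epsilon\to0$. Lemma \ref{l.concentrate} gives
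$$m_2=(g_j)_*m_1,\qquad j=0,1,2.$$
Since $g_0$ is the identity, $m_1$ is invariant under $g_1$ and $g_2$. This contradicts Lemma \ref{l.measure}. Hence there exists $T\in\mathcal{U}\cap\mathcal{N}$.
\end{proof}

We can now prove the main theorem of this paper.

\begin{thm}\label{t.main}
Let $\lambda$ be a partition with two equal nonzero parts, and let $r\geq\ell(\lambda)$. There exist a projective manifold $M$, an ample vector bundle $E$ of rank $r$ on $M$ and a closed strongly positive form $T$ of the complementary degree such that
$$\int_MS_\lambda(E)\w T<0 .$$
In particular, $S_\lambda(E)$ is represented neither by a semi-positive form nor by a closed positive current. For $S_\lambda=c_k$ with $2\leq k\leq r$, one can take $M$ of any dimension $n\geq k+2$.
\end{thm}

\begin{proof}
Let $b$ be the repeated part, and let $\nu$ be obtained from $\lambda$ by deleting two parts equal to $b$. Take $(Z,Q)$ as in Section 3 for this $b$, and let $T_Z$ be the form given by Theorem \ref{t.nef}. We first construct a nef example $(M_0,E_0,T_0)$.

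Let $X$ be the Grassmannian of $(r-2)$-dimensional quotients of $\mathbb{C}^{r-2+\lambda_1}$, which is a point if $r=2$, and let $U$ be its universal quotient bundle. The nonzero classes $S_\mu(U)$ are the Schubert classes, and $S_\nu(U)$ is one of them. Averaging the dual Schubert variety over the unitary group, we get a smooth closed strongly semi-positive form $T_X$ with
$$\int_XS_\mu(U)\w T_X=\begin{cases}1,&\mu=\nu,\\0,&\mu\neq\nu.\end{cases}$$
Put $M_0=Z\times X$, $E_0=Q\oplus U$ and $T_0=T_Z\w T_X$. Then $E_0$ is nef of rank $r$, and $T_0$ is closed and strongly semi-positive.

One has $S_\lambda(E_0)=\sum_\mu S_{\lambda/\mu}(Q)S_\mu(U)$ (cf. \cite{Mac}, I.5). The skew diagram $\lambda/\nu$ consists of $b$ columns with two boxes each. It therefore has exactly one semistandard filling with entries $1,2$, and $S_{\lambda/\nu}(Q)=c_2(Q)^b$. Hence
\begin{align}\label{4.7}
\int_{M_0}S_\lambda(E_0)\w T_0=\int_Zc_2(Q)^b\w T_Z<0 .
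\end{align}

For $S_\lambda=c_k$ and a given $n\geq k+2$, we have $b=1$ and take instead
$$X=\PP^{k-2}\times\PP^{n-k-2},\qquad U=\OO(1,0)^{\oplus(k-2)}\oplus\OO^{\oplus(r-k)},$$
with $T_X$ the volume form of mass one on the second factor. Then $\dim M_0=n$ and $c_k(E_0)=c_2(Q)\,c_1(\OO(1,0))^{k-2}$, so (\ref{4.7}) holds again.

It remains to pass to an ample bundle. Let $A$ be an ample line bundle on $M_0$. For a large integer $q$, the first integral in (\ref{4.7}) stays negative when $c_1(A)/q$ is added to each Chern root of $E_0$. Take $f:M\to M_0$ and $A'$ as in Lemma \ref{l.BG}. Since $f$ is finite, $A'$ is ample, and so is $E=f^*E_0\otimes A'$. By the projection formula, $\int_MS_\lambda(E)\w f^*T_0<0$. Finally, let $T$ be the sum of $f^*T_0$ and a small positive multiple of the appropriate power of a K\"ahler form.
\end{proof}

\section{Some applications}

Our first application determines the degrees in which Corollary 2.9 of \cite{FLW} has an analogue for Chern classes.

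\begin{cor}\label{c.degrees}
Let $1\leq k\leq\min(n,r)$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $k\in\{1,n-1,n\}$;
\item[(ii)] for every ample bundle $E$ of rank $r$ on a projective manifold of dimension $n$, the class $c_k(E)$ is represented by a positive form;
\item[(iii)] for every such $E$, the class $c_k(E)$ is represented by a closed positive current.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (i). Then (ii) follows from the ampleness of $\det E$ if $k=1$, from Theorem \ref{t.FL} if $k=n$, and from Theorems \ref{t.FL} and \ref{t.Xiao} if $k=n-1$. Clearly (ii) implies (iii). By Theorem \ref{t.main}, (iii) fails when $2\leq k\leq n-2$.
\end{proof}

Recall that a cohomology class on a projective manifold is \emph{pseudo-effective} if it is a limit of nonnegative combinations of classes of subvarieties. Nef classes which are not pseudo-effective were found by Debarre, Ein, Lazarsfeld and Voisin \cite{DELV}. It turns out that Chern classes of ample bundles can be of this kind.

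\begin{cor}\label{c.psef}
There is an ample bundle $E$ of rank two on a projective fourfold $M$ such that $c_2(E)$ is not pseudo-effective. Moreover, no holomorphic vector bundle on $M$ with second Chern class $c_2(E)$ admits a Griffiths semi-positive metric.
\end{cor}

\begin{proof}
Apply Theorem \ref{t.main} with $k=r=2$ and $n=4$. The form $T$ has positive integral over every surface, which proves the first assertion. The second follows because the second Chern form of a Griffiths semi-positive metric is semi-positive (\cite{Gr}, \cite{Fa}).
\end{proof}

The bundles in \cite{DX}, \cite{LW} and \cite{OAI} are defined on surfaces, where no obstruction of this cohomological type can occur. By reading Theorem \ref{t.nef} as a statement about $T$, we also get the following.

\begin{cor}\label{c.hodge}
There is an algebraic cycle of codimension two on a projective fourfold whose class is represented by a strongly positive form but is not pseudo-effective.
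\end{cor}

\begin{proof}
Take $b=1$ and an elliptic curve $C$ with complex multiplication. Then $H^{1,1}(B,\mathbb{R})$ is spanned by divisors, and $\Sigma_j\cong C\times\PP^1$. By the K\"unneth and blow-up formulas, $H^{2,2}(Z,\mathbb{R})$ is spanned by algebraic classes. The conditions on $T$ in Theorem \ref{t.nef} are open among closed $(2,2)$-forms. So after perturbing and rescaling $T$, we may assume that $[T]$ is the class of an algebraic cycle. Since $Q$ is nef, Theorem \ref{t.FL} shows that $c_2(Q)$ is nonnegative on pseudo-effective classes. But $c_2(Q)\cdot[T]<0$.
\end{proof}

\begin{rem}\label{r.open}
Theorem \ref{t.forms} is a complete classification, but for cohomology classes two questions remain. First, Theorem \ref{t.main} does not cover the partitions with at least two parts, all of them distinct. The simplest open case is $c_1c_2$ in rank two on a fivefold. Second, our bundles are only known to be ample, that is, their duals carry metrics of negative Kobayashi curvature. We do not know whether all Schur classes have positive representatives when $E$ itself has positive Kobayashi curvature, or when it is Griffiths positive. The latter is the alternative hypothesis in Xiao's conjecture.
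\end{rem}

\end{document}
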